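\documentclass[twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\artanh}{artanh}

\title[Optimal time for hypercontractivity on the $n$-sphere]{The optimal time for hypercontractivity\\ of the Poisson semigroup on the $n$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $t_n(p,q)$ be the first time at which $e^{-t\sqrt{-\Delta}}$ is a contraction from $L^p(\mathbb S^n)$ to $L^q(\mathbb S^n)$. For all $1<p<q<\infty$ we compute the limit of $t_n(p,q)$ as $n\to\infty$, and in every dimension we determine $t_n(p,q)$ up to absolute constants. We also show that the spectral gap gives the optimal time for all exponents only if $n\le3$, that it does so in any dimension when $\frac{q-1}{p-1}\ge e^{C\sqrt n}$, and we find exactly when it does so for $p=2$ and $4\le n\le27$.
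\end{abstract}

\keywords{Hypercontractivity, Poisson semigroup, sphere, subordination}
\subjclass[2020]{39B62, 42B35, 47D07}

\maketitle

\section{Introduction}
\subsection{The Poisson semigroup and its optimal time}
We equip the unit sphere $\mathbb S^n\subset\mathbb R^{n+1}$ with its uniform probability measure $\sigma$. Norms, inner products and unlabelled integrals refer to $\sigma$. We write $f=\sum_{k\ge0}f_k$ for the expansion of $f$ into spherical harmonics, so that
$$
T_tf:=e^{-t\sqrt{-\Delta}}f=\sum_{k\ge0}e^{-t\lambda_k}f_k,\qquad \lambda_k=\sqrt{k(k+n-1)}.
$$
For $1<p<q<\infty$, the times $t$ with $\|T_t\|_{p\to q}\le1$ form a half-line $[t_n(p,q),\infty)$. Testing with small perturbations of a constant gives
$$
t_n(p,q)\ge\gamma_n(p,q):=\frac1{2\sqrt n}\ln\frac{q-1}{p-1}.
$$

For the heat semigroup the analogous spectral gap bound is sharp. Mueller and Weissler \cite{MW} proved that
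\begin{equation}\label{heat}
\|e^{s\Delta}\|_{p\to q}\le1\qquad\text{if and only if}\qquad e^{-2ns}\le\frac{p-1}{q-1},
\end{equation}
and they asked about Poisson semigroups. Beckner \cite{Be1} settled the case of the multipliers $r^k$, and Huang \cite{Hu} treated another variant. For $T_t$ itself, one has $t_n=\gamma_n$ when $n=1$ by Weissler \cite{W}, and when $n=2,3$ by Frank and Ivanisvili \cite{FI}. The latter paper also shows that $t_n(p,q)>\gamma_n(p,q)$ for $n\ge n_0(p,q)$, reports a numerical counterexample for $(p,q)=(2,4)$ and $n=13$, and poses the problem of finding $t_n(p,q)$ for $n\ge4$. Recently Hormozi and Zhu \cite{HZ} studied the Gaussian limit, in which the Poisson semigroup is unbounded from $L^p$ to $L^q$ at all times; it follows that $t_n/\gamma_n\to\infty$.

We show that there is a second obstruction, which does not depend on the dimension. Put
$$
G(y)=\frac12\int_{1/q}^{1/p}\ln\Big(1+\frac{y^2}{v(1-v)}\Big)\,dv,\qquad
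\tau(p,q)=\max_{y>0}\frac{G(y)}y .
$$
We will see that $\tau(p,q)$ is comparable to $\arctan\sqrt{q-1}-\arctan\sqrt{p-1}$. The arguments $p,q$ are often omitted below.

\begin{theorem}\label{main}
Let $1<p<q<\infty$.
\begin{enumerate}
\item[(a)] For fixed $p$ and $q$, as $n\to\infty$,
$$
t_n(p,q)=\tau(p,q)+O\Big(\frac{\ln n}n\Big).
$$
\item[(b)] Uniformly in $p\le2\le q$, as $n\to\infty$,
$$
t_n(p,q)=(1+o(1))\max\{\gamma_n(p,q),\tau(p,q)\}.
$$
In this range $t_n\le\sqrt{\gamma_n^2+\tau^2}$ for every $n\ge1$.
\item[(c)] There are absolute constants $c,C>0$ such that for all $n\ge1$ and all $p,q$,
$$
c\max\{\gamma_n,\tau\}\le t_n\le C\max\{\gamma_n,\tau\}.
$$
\end{enumerate}
\end{theorem}

The restriction $p\le2\le q$ in (b) cannot be dropped; see Remark~\ref{rem1}. Our second theorem concerns the exact equality $t_n=\gamma_n$. Let $\mu=\lambda_2/\lambda_1=\sqrt{2+2/n}$.

\begin{theorem}\label{exact}
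Let $n\ge4$ and $1<p<q<\infty$.
\begin{enumerate}
\item[(a)] Put $\rho=\sqrt{\frac{p-1}{q-1}}$, $\zeta=\sqrt{(p-1)(q-1)}$ and $w=\frac{\rho^{\mu-1}-\rho}{1-\rho^\mu}$. If $t_n=\gamma_n$, then
\begin{equation}\label{quartic}
2nw\le(\zeta+\zeta^{-1})\big(1-(n+1)w^2\big).
\end{equation}
\item[(b)] There is an absolute constant $C$ such that $t_n=\gamma_n$ whenever $\frac{q-1}{p-1}\ge e^{C\sqrt n}$.
\item[(c)] The equation
$$
(q-1)^{\mu-1}=\frac{q+n(q-1)}{q+n}
$$
has a unique solution $q_n^*$ in $(2,\infty)$, and $q_n^*>6$. If $2<q<q_n^*$, then $t_n(2,q)>\gamma_n(2,q)$. If $n\le27$ and $q\ge q_n^*$, then $t_n(2,q)=\gamma_n(2,q)$. The same holds for the pairs $(q',2)$ and $(q',q)$, where $q'=\frac q{q-1}$.
\end{enumerate}
\end{theorem}

Together with \cite{FI}, this shows that \emph{the spectral gap condition is sufficient for all exponents if and only if $n\le3$}, and that the pair $(2,4)$ is a counterexample in every dimension $n\ge4$. The order $\sqrt n$ in (b) is optimal, since $t_n(2,q)\ge c$ for $q\ge4$ by Theorem~\ref{main}(c). The last claim about $(2,q)$ in (c) is false for $n=28$; see Remark~\ref{rem2}. A threshold like $q_n^*$ was found for three-state Markov chains by Cao, Fan, Han, Qiu and Wang \cite{CFHQW}, who use a fourth order expansion of the kind that gives \eqref{quartic}.

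These results do not completely solve the problem of \cite{FI} in a fixed dimension. We do not know the exact value of $t_n(p,q)$ when it exceeds $\gamma_n(p,q)$. We also do not know whether \eqref{quartic} is sufficient for all exponents in low dimensions.

\section{Proof of Theorem~\ref{main}}

\subsection{Preliminaries}
The operator $T_t$ is given by subordination,
$$
T_t=\int_0^\infty e^{s\Delta}\,\nu_t(ds),\qquad
\nu_t(ds)=\frac t{2\sqrt\pi}\,s^{-3/2}e^{-t^2/(4s)}\,ds,
$$
where $\nu_t$ is a probability measure with $\int_0^\infty e^{-sE}\nu_t(ds)=e^{-t\sqrt E}$. Thus $T_t$ is a symmetric Markov operator, and norm bounds need only be checked on smooth positive functions. For $p<r<q$,
\begin{equation}\label{formal}
\begin{gathered}
t_n(p,q)=t_n(q',p'),\\
\max\{t_n(p,r),t_n(r,q)\}\le t_n(p,q)\le t_n(p,r)+t_n(r,q).
\end{gathered}
\end{equation}
The same relations hold for $\gamma_n$ and $\tau$. With $\kappa=\max_{x>0}x^{-1}\ln(1+x^2)\le1$ we have
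\begin{equation}\label{tauup}
\tau\le\frac\kappa2\int_{1/q}^{1/p}\frac{dv}{\sqrt{v(1-v)}}
=\kappa\big(\arctan\sqrt{q-1}-\arctan\sqrt{p-1}\big).
\end{equation}

We use Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Li} in the spectral form given by Beckner \cite{Be2}. Let
$$
a_k(r)=\prod_{j=0}^{k-1}\frac{j+n/r'}{j+n/r},\qquad\text{so that } a_k(r')=a_k(r)^{-1}.
$$
Then for $1<p\le2\le q<\infty$,
\begin{equation}\label{hls}
\sum_{k\ge0}a_k(p)\|f_k\|_2^2\le\|f\|_p^2,\qquad
\|f\|_q^2\le\sum_{k\ge0}a_k(q)\|f_k\|_2^2 .
\end{equation}
The first inequality is an equality for $f=(1-\varepsilon x_1)^{-n/p}$, $|\varepsilon|<1$.

For a probability density $F$ we write $\Ent F=\int F\ln F$. Let $B$ be $-\Delta$ or $\sqrt{-\Delta}$, let $f>0$ be smooth, and put $g=e^{-s(v)B}f$ and $F=g^{1/v}/\int g^{1/v}$. Gross's differentiation formula \cite{Gr} reads
\begin{equation}\label{gross}
-\frac d{dv}\ln\|g\|_{1/v}=\Ent F+s'(v)\,\langle F^{1-v},BF^v\rangle .
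\end{equation}

\subsection{The necessity part in high dimensions}\label{nec}
For $u\in\mathbb R$ let $F_u=(\cosh u-x_1\sinh u)^{-n}$. A direct computation gives
$$
\partial_uF_u+\operatorname{div}(F_u\nabla x_1)=0 .
$$
Hence $F_u\,d\sigma$ is the image of $\sigma$ under the flow of $\nabla x_1$ at time $u$, which sends $x_1$ to $\frac{x_1\cosh u+\sinh u}{\cosh u+x_1\sinh u}$. Changing variables, we get
\begin{align*}
\Ent F_u&=n\int\ln(\cosh u+x_1\sinh u),\\
R(u,a)&:=\int F_u|a\nabla x_1-\nabla\ln F_u|^2
=\int(1-x_1^2)\Big(\frac a{\cosh u+x_1\sinh u}-n\sinh u\Big)^2 .
\end{align*}
Since $\int x_1=0$ and $\int x_1^2=\frac1{n+1}$, for bounded $u$ and $a=O(n)$ this yields
\begin{equation}\label{asy}
\Ent F_u=n\ln\cosh u+O(1),\qquad
R(u,a)=\Big(\frac a{\cosh u}-n\sinh u\Big)^2+O(n).
\end{equation}
The next lemma is an instance of the entropy method for large deviation lower bounds, in the style of Donsker and Varadhan.

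\begin{lemma}\label{path}
If $f>0$ is smooth and $u:[0,s]\to\mathbb R$ is Lipschitz, then
$$
\int F_{u(s)}\ln e^{s\Delta}f\ge\int F_{u(0)}\ln f-\frac14\int_0^sR(u(r),\dot u(r))\,dr .
$$
\end{lemma}

\begin{proof}
The function $h=\ln e^{r\Delta}f$ satisfies $\partial_rh=\Delta h+|\nabla h|^2$. Integrating by parts,
$$
\frac d{dr}\int F_uh=\int F_u\Big(|\nabla h|^2+(\dot u\nabla x_1-\nabla\ln F_u)\cdot\nabla h\Big)\ge-\frac14R(u,\dot u).\qedhere
$$
\end{proof}

For a positive probability density $F$, Jensen's inequality gives $\ln\|g\|_q\ge\int F\ln g-\frac1q\Ent F$. Moreover, the geometric mean $g\mapsto\exp\int F\ln g$ is concave. Therefore
\begin{equation}\label{gm}
\|T_tf\|_q\ge e^{-\frac1q\Ent F}\int_0^\infty\exp\Big(\int F\ln e^{s\Delta}f\Big)\,\nu_t(ds).
\end{equation}

\emph{The lower bound in} (a). Constants here depend on $p$ and $q$. Let $y>0$ maximize $G(y)/y$, so that $G(y)=\tau y$ and $G'(y)=\tau$. Define $v(b)$ and $U(b)$ by
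$$
v'=-2\big(v(1-v)+y^2\big),\qquad v(0)=\frac1p,\qquad \sinh U=\frac y{\sqrt{v(1-v)}} .
$$
Then $v$ reaches $1/q$ at $b_*=G'(y)/(2y)=\tau/(2y)$. On $[0,b_*]$ we have $U'=(1-2v)\sinh U\cosh U$, and hence
$$
(v\ln\cosh U)'=v'\ln\cosh U+v(1-2v)\sinh^2U .
$$
It follows that
\begin{align*}
&\frac{\ln\cosh U(0)}p-\frac{\ln\cosh U(b_*)}q-\int_0^{b_*}v^2\sinh^2U\,db\\
&\qquad=\int_0^{b_*}(-v'\ln\cosh U-y^2)\,db=G(y)-y^2b_*=\frac{\tau^2}{4b_*}.
\end{align*}

Take $f=F_{U(0)}^{1/p}$, so that $\|f\|_p=1$, and $F=F_{U(b_*)}$. For $s$ in the interval $I=[b_*/n,\,b_*/n+n^{-2}]$ apply Lemma~\ref{path} with $u(r)=U(\min\{nr,b_*\})$. By \eqref{asy}, $\frac14R=n^2v^2\sinh^2U+O(n)$ for $r<b_*/n$, and $R=O(n^2)$ afterwards. Thus
$$
\int F\ln e^{s\Delta}f-\frac1q\Ent F\ge\frac{n\tau^2}{4b_*}-O(1)\qquad(s\in I).
$$
Since $\nu_t(I)\ge c\,t\,n^{-1/2}e^{-nt^2/(4b_*)}$, inequality \eqref{gm} with $t=t_n\ge\gamma_n$ gives
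$$
1\ge\frac cn\exp\frac{n(\tau^2-t_n^2)}{4b_*}.
$$
Hence $t_n\ge\tau-O(n^{-1}\ln n)$.

\emph{The lower bound in} (b). It suffices to show $\liminf t_n(p_n,q_n)/\tau(p_n,q_n)\ge1$ along any sequence with $p_n\le2\le q_n$, $1/p_n\to\alpha$ and $1/q_n\to\beta$.

If $\alpha>\beta$, fix $p,q$ with $\beta<1/q<1/p<\alpha$. By \eqref{formal} and the bound just proved, $\liminf t_n(p_n,q_n)\ge\tau(p,q)>0$. By subadditivity and \eqref{tauup}, $\limsup\tau(p_n,q_n)-\tau(p,q)$ is arbitrarily small when $(1/p,1/q)$ is close to $(\alpha,\beta)$. This gives the claim.

Otherwise $\alpha=\beta=\frac12$, and \eqref{tauup} gives $\tau(p_n,q_n)\le(\kappa+o(1))(\frac1{p_n}-\frac1{q_n})$. Apply Lemma~\ref{path} with a constant $u>0$, for which $R\le n^2\sinh^2u$, and then \eqref{gm} with $F=F_u$ and $f=F_u^{1/p}$. We obtain, for all $p,q$,
$$
\ln\|T_t\|_{p\to q}\ge\Big(\frac1p-\frac1q\Big)\Ent F_u-\frac{tn}2\sinh u .
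$$
Choose $u$ with $2\ln\cosh u=\kappa\sinh u$. By \eqref{asy}, $t_n\ge(\kappa-O(1/n))(\frac1p-\frac1q)$ with an absolute implied constant. The claim follows.

\subsection{The sufficiency part for $p\le2\le q$}\label{straddle}
As in \cite{FI}, we compare $T_t$ with a conformally invariant inequality. We use \eqref{hls} itself in place of its logarithmic limit. It shows that $\|T_t\|_{p\to q}\le1$ as soon as $t\lambda_k\ge L_k$ for all $k\ge1$, where
$$
L_k=\frac12\ln\frac{a_k(q)}{a_k(p)}=\frac n2\int_{1/q}^{1/p}\sum_{j=0}^{k-1}\Big(\frac1{j+nv}+\frac1{j+n(1-v)}\Big)\,dv .
$$
The term $j=0$ contributes $\sqrt n\,\gamma_n$. We bound the sum of the others by the integral over $j\in[0,k-1]$. With $\omega_k^2=(k-1)(k-1+n)$ we have
$$
(k-1+nv)(k-1+n(1-v))=\omega_k^2+n^2v(1-v),
$$
and therefore
\begin{equation}\label{Lk}
L_k\le\sqrt n\,\gamma_n+nG(\omega_k/n)\le\sqrt n\,\gamma_n+\tau\omega_k .
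\end{equation}
Since $n+\omega_k^2\le\lambda_k^2$, the Cauchy--Schwarz inequality gives $t_n\le\sqrt{\gamma_n^2+\tau^2}$. This also proves the upper bound in (a) for $p\le2\le q$.

The integrand in $G$ increases with $|v-\frac12|$, and $\frac1q\le\frac12\le\frac1p$. Hence
$$
G(y)\le\frac12\Big(\frac1p-\frac1q\Big)\int_0^1\ln\Big(1+\frac{y^2}{v(1-v)}\Big)dv,
\qquad \tau\ge2G(\tfrac12)\ge\Big(\frac1p-\frac1q\Big)\ln2 .
$$
The last integral is $o(y)$ as $y\to0$, by dominated convergence. So there is an absolute $y_0>0$ with $G(y)\le\tau y/4$ for $y\le y_0$.

Now $L_1/\lambda_1=\gamma_n$. If $k\ge2$ and $\omega_k\le y_0n$, then \eqref{Lk} gives $L_k/\lambda_k\le\gamma_n/\sqrt2+\tau/4\le\max\{\gamma_n,\tau\}$. If $\omega_k>y_0n$, it gives $L_k/\lambda_k\le\tau+\gamma_n/(y_0\sqrt n)$. Thus
$$
t_n\le\max\Big\{\gamma_n,\ \tau+\frac{\gamma_n}{y_0\sqrt n}\Big\},
$$
and (b) is proved.

\subsection{The sufficiency part for $2\le p<q$ in high dimensions}
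We first bound the heat semigroup by the entropy--energy method; see \cite{Ba}.

\begin{lemma}\label{heatlem}
Let $n\ge3$, $N=n(n-2)$, $1<p<q<\infty$ and $s>0$. Then
$$
\ln\|e^{s\Delta}\|_{p\to q}\le\sup_{E\ge0}\big(W(E)-sE\big),\qquad W(E)=nG\big(\sqrt{E/N}\big).
$$
\end{lemma}

\begin{proof}
For the exponent $\frac{2n}{n-2}$ one has $a_k=1+4\lambda_k^2/N$. So Jensen's inequality and \eqref{hls} give, for any smooth positive probability density $F$,
$$
\Ent F\le\frac n2\ln\|\sqrt F\|_{2n/(n-2)}^2\le\frac n2\ln\Big(1+\frac4N\|\nabla\sqrt F\|_2^2\Big)=W_v(E).
$$
Here $E=\langle F^{1-v},-\Delta F^v\rangle=4v(1-v)\|\nabla\sqrt F\|_2^2$, and
$$
W_v(E)=\frac n2\ln\Big(1+\frac E{Nv(1-v)}\Big).
$$
Fix $E_0\ge0$ and use \eqref{gross} with $s(1/p)=0$ and $s'(v)=-W_v'(E_0)$. Since $W_v$ is concave, the right side of \eqref{gross} is at most $W_v(E_0)-E_0W_v'(E_0)$. Integrating over $[1/q,1/p]$ gives
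$$
\ln\|e^{s\Delta}\|_{p\to q}\le W(E_0)-sE_0\qquad\text{for } s=W'(E_0).
$$
This covers all $s\le W'(0)$. For larger $s$ the norm is at most $1$, by the case $E_0=0$.
\end{proof}

By duality it remains to prove the upper bound in (a) for $2\le p<q$. Put $t_0=\tau\sqrt{n/(n-2)}$. Then $W(E)\le t_0\sqrt E$, so
$$
\|e^{s\Delta}\|_{p\to q}\le e^{t_0^2/(4s)}\qquad(s>0).
$$
Let $\Pi f=\int f$ and $s_1=\frac{\ln(q-1)}{2n}$. For $s\ge s_1$, \eqref{heat} and the spectral gap give
$$
\|e^{s\Delta}-\Pi\|_{p\to q}\le\|e^{(s-s_1)\Delta}-\Pi\|_{2\to2}=\sqrt{q-1}\,e^{-ns}.
$$
Let $\eta^2=4s_1\ln n$ and $t=\sqrt{t_0^2+\eta^2}=\tau+O(n^{-1}\ln n)$. We have $e^{t_0^2/(4s)}\nu_t(ds)=\frac t\eta\nu_\eta(ds)$ and $\nu_\eta((0,s_1])\le e^{-\eta^2/(4s_1)}=\frac1n$. Subordination yields
$$
\varepsilon_n:=\|T_t-\Pi\|_{p\to q}\le\frac{2t}{\eta n}+\sqrt{q-1}\,e^{-t\sqrt n}\longrightarrow0 .
$$

We conclude with a standard tightening argument. Since $p,q\ge2$, there are $c,C>0$, depending only on $p,q$, such that for all real $x$
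$$
|1+x|^p\ge1+px+c(x^2+|x|^p),\qquad |1+x|^q\le1+qx+C(x^2+|x|^q).
$$
If $f=1+h$ with $\int h=0$, then
\begin{align*}
\|T_tf\|_q^q&\le1+Ce^{-2t\sqrt n}\|h\|_2^2+C\varepsilon_n^q\|h\|_p^q,\\
\|f\|_p^q&\ge\big(1+c\|h\|_2^2+c\|h\|_p^p\big)^{q/p}\ge1+c\|h\|_2^2+c^{q/p}\|h\|_p^q .
\end{align*}
So $\|T_t\|_{p\to q}\le1$ for large $n$, and (a) is proved.

\subsection{Two-sided bounds in all dimensions}
Constants in this subsection are absolute. By \eqref{formal} it suffices to prove (c) for $2\le p<q$. Put $d=p^{-1/2}-q^{-1/2}$. Then
$$
d\le\sqrt p\,\Big(\frac1p-\frac1q\Big),\qquad d\le\frac1{2\sqrt p}\ln\frac qp\le\sqrt{\frac np}\,\gamma_n .
$$
By \eqref{tauup}, $\tau\le\sqrt2\,d$, and the choice $y=p^{-1/2}$ gives $\tau\ge\frac{\ln2}2d$. So we have to show $cd\le t_n\le C(d+\gamma_n)$. For $n\le3$ this follows from $t_n=\gamma_n$, so let $n\ge4$.

\emph{The lower bound.} If $p>n$, then $d\le\gamma_n\le t_n$. Let $p\le n$ and $k=\lceil n/p\rceil$, so that $\lambda_k\le2n/\sqrt p$. We test with the spherical harmonic $Z=(x_1+ix_2)^k$. With $b=\frac{n-1}2$,
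$$
\Lambda(a):=\ln\int(x_1^2+x_2^2)^a=\ln\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(1+a+b)},
$$
and
$$
\Lambda''(a)=\sum_{j\ge1}\Big(\frac1{(j+a)^2}-\frac1{(j+a+b)^2}\Big)\ge\frac b{(1+a)(1+a+b)} .
$$
In particular $a\Lambda''(a)\ge\frac19$ on $[b/2,b]$. For $v\le1/p$ we have $\frac k{2v}\ge b$, and so
$$
-\frac d{dv}\ln\|Z\|_{1/v}=-\frac d{dv}\Big(v\Lambda\Big(\frac k{2v}\Big)\Big)=\int_0^{k/(2v)}a\Lambda''(a)\,da\ge\frac b{18}\ge\frac n{48}.
$$
Hence $t_n\lambda_k\ge\frac n{48}(\frac1p-\frac1q)$, which gives $t_n\ge d/96$.

\emph{The upper bound.} This follows from \eqref{gross} and the next lemma, with $s'(v)$ equal to minus the constant in the lemma. Functional inequalities for subordinated semigroups are well studied in $L^2$; see \cite{GM,SW}. Passing from $L^2$ to $L^{1/v}$ in the usual way would give $1/v$ where we need $1/\sqrt v$.

\begin{lemma}
Let $n\ge4$ and $0<v\le\frac12$. For every smooth positive probability density $F$,
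$$
\Ent F\le C\Big(\frac1{\sqrt v}+\frac1{v\sqrt n}\Big)\,\mathcal E,\qquad
\mathcal E:=\langle F^{1-v},\sqrt{-\Delta}\,F^v\rangle .
$$
\end{lemma}

\begin{proof}
Let $\delta=\min\{\frac v2,\frac1n\}$ and $s_0=\frac\delta{nv}$. It suffices to show $\delta\Ent F\le C\sqrt{s_0}\,\mathcal E$. We have $\mathcal E=\frac1{2\sqrt\pi}\int_0^\infty D(s)s^{-3/2}\,ds$, where
\begin{equation}\label{D}
D(s)=1-\langle F^{1-v},e^{s\Delta}F^v\rangle=\int\Big((1-v)F+v\,e^{s\Delta}F-F^{1-v}e^{s\Delta}F^v\Big).
\end{equation}
The last integrand is nonnegative by the weighted arithmetic-geometric mean inequality. Hence
\begin{equation}\label{tail}
\inf_{s\ge a}D(s)\le\sqrt{\pi a}\;\mathcal E\qquad(a>0).
\end{equation}
For $j\ge1$ put $A_j=\{F>e^{3j/\delta}\}$ and $m_j=\int_{A_j}F$. Let $\Phi(x)=x\ln x-x+1\ge0$, so that $\Ent F=\int\Phi(F)$.

\emph{Step 1: small values of $F$.} Let $s\ge s_0$ and $b=\frac{1-\delta}{1-v}\in(1,2]$. Since $e^{-2ns}\le1-\delta/v$, \eqref{heat} gives $\|e^{s\Delta}F^v\|_{b'}\le\|F^v\|_{1/v}=1$. By H\"older's inequality and $\int F^{1-\delta}\le1$,
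$$
D(s)\ge1-\Big(\int F^{1-\delta}\Big)^{1/b}\ge\frac12\Big(1-\int F^{1-\delta}\Big)=\frac12\int\Phi_\delta(F),
$$
where $\Phi_\delta(x)=\delta+(1-\delta)x-x^{1-\delta}$. Both $\Phi$ and $\Phi_\delta$ vanish at $1$ together with their first derivatives, and $\Phi_\delta''/\Phi''=\delta(1-\delta)x^{-\delta}$. So $\Phi_\delta\ge c\delta\Phi$ on $(0,e^{3/\delta}]$. Beyond this interval $\Phi_\delta(x)\ge x/2$. By \eqref{tail},
\begin{equation}\label{step1}
\delta\int_{\mathbb S^n\setminus A_1}\Phi(F)+m_1\le C\sqrt{s_0}\,\mathcal E .
\end{equation}

\emph{Step 2: large values of $F$.} We have
$$
\delta\int_{A_1}\Phi(F)\le\delta\int_{A_1}F\ln F\le6\sum_{j\ge1}m_j\le6\max_{j\ge1}2^jm_j .
$$
Let $j$ attain the maximum. If $j=1$, we are done by \eqref{step1}. Otherwise $m_{j-1}\le2m_j$.

Let $s\ge4^{-j}s_0$, and apply Lemma~\ref{heatlem} with the exponents $\frac1v$ and $\frac1{v-\delta}$. With $x=8E/(n^2v)$ we have
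$$
W(E)-sE\le\frac{n\delta}2\big(\ln(1+x)-4^{-j-1}x\big)\le\ln2^{j+1},
$$
so $\|e^{s\Delta}\|_{1/v\to1/(v-\delta)}\le2^{j+1}$. By H\"older's inequality and $\sigma(A_j)^\delta\le e^{-3j}$,
$$
\int_{A_j}F^{1-v}e^{s\Delta}(\mathbf 1_{A_{j-1}}F^v)\le m_j^{1-v}\,e^{-3j}\,2^{j+1}m_{j-1}^v\le2^{j+2}e^{-3j}m_j .
$$
The remaining part of $F^v$ is at most $e^{3(j-1)v/\delta}$, and this constant is at most $e^{-6}F^v$ on $A_j$. Restricting the integral in \eqref{D} to $A_j$, we find
$$
D(s)\ge\Big(\frac12-e^{-6}-2^{j+2}e^{-3j}\Big)m_j\ge\frac{m_j}4 .
$$
Now \eqref{tail} gives $2^jm_j\le4\sqrt{\pi s_0}\,\mathcal E$, which proves the lemma.
\end{proof}

This completes the proof of Theorem~\ref{main}. From now on we write $X=\sqrt{n+1}\,x_1$. Its even moments are
\begin{equation}\label{mom}
\int X^{2j}=(2j-1)!!\prod_{i=0}^{j-1}\frac{n+1}{n+1+2i}.
\end{equation}

\begin{remark}\label{rem1}
Fix $\theta>1$ and $b>0$, and put $t=b/\sqrt n$. Suppose that $t_n(p,\theta p)\le t$ for arbitrarily large $p$. Testing with $1+\varphi/p$ gives $\int e^{\theta T_t\varphi}\le(\int e^\varphi)^\theta$ for bounded $\varphi$. Take $\varphi=a(X^2-1)$ with $0<a<\frac12$, so that $T_t\varphi=e^{-b\mu}\varphi$. As $n\to\infty$ the right side stays bounded by \eqref{mom}. Since $X$ converges in law to a standard Gaussian, the left side diverges if $\theta ae^{-\sqrt2b}>\frac12$. As $\tau(p,\theta p)\to0$ for $p\to\infty$, we conclude that
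$$
\liminf_{n\to\infty}\,\liminf_{p\to\infty}\frac{t_n(p,\theta p)}{\max\{\gamma_n(p,\theta p),\tau(p,\theta p)\}}\ge\sqrt2 .
$$
\end{remark}

\section{Proof of Theorem~\ref{exact}}
Throughout this section $t=\gamma_n(p,q)$, so that $e^{-t\lambda_1}=\rho$ and $e^{-t\lambda_2}=\rho^\mu$.

\subsection{The necessary condition \eqref{quartic}}
The function $Y=X^2-1$ is a spherical harmonic of degree $2$, and $\int Y^2=\int X^2Y=\frac{2n}{n+3}$. Let $P=p-1$, $\beta\in\mathbb R$, and
$$
f=1+\frac\varepsilon{\sqrt P}X+\frac{\beta\varepsilon^2}{2P}Y .
$$
Taylor expansion gives $\ln\|f\|_p=\frac{\varepsilon^2}2+\frac{\varepsilon^4}{4(n+3)}K(P,\beta)+O(\varepsilon^5)$, where
$$
K(P,\beta)=\frac{n\beta^2}P+2n\beta\Big(1-\frac1P\Big)-P+\frac{n+1}P-2n-3 .
$$
Put $r=\rho^{\mu-1}$. Then $T_tf$ has the same form as $f$, with $P=\zeta\rho$ replaced by $q-1=\zeta/\rho$ and $\beta$ replaced by $\beta r/\rho$. So $t_n=\gamma_n$ implies that
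\begin{align*}
&\zeta\rho\,\big(K(\zeta\rho,\beta)-K(\zeta/\rho,\beta r/\rho)\big)\\
&\qquad=n(1-r^2)\beta^2-2n\big(1-r\rho+\zeta(r-\rho)\big)\beta+(1-\rho^2)(\zeta^2+n+1)
\end{align*}
is nonnegative for all $\beta$. Since $w=\frac{r-\rho}{1-r\rho}$ and $1-w^2=\frac{(1-r^2)(1-\rho^2)}{(1-r\rho)^2}$, the discriminant condition reads
$$
n(1+\zeta w)^2\le(1-w^2)(\zeta^2+n+1).
$$
This is \eqref{quartic}.

\subsection{Sufficiency of the spectral gap condition for large $\frac{q-1}{p-1}$}
We show that $\|T_t\|_{p\to q}\le1$ if $t=\gamma_n$ exceeds a large absolute constant. If $p\le2\le q$, then \eqref{Lk} gives $L_k/\lambda_k\le\gamma_n/\sqrt2+\tau$ for $k\ge2$, and $\tau\le\pi/2$ by \eqref{tauup}. This settles that case. By duality we may now assume $1<p<q\le2$. Then
$$
\varepsilon:=p-1\le\rho^2=e^{-2t\sqrt n}.
$$

Let $f\ge0$ with $\int f=1$. After a rotation, $f_1=mX$ with $0\le m\le\sqrt{n+1}$. The space of harmonics of degree $k$ has dimension at most $\binom{n+k}k$. Using $\ln(1+x)\le\sqrt x$ and $\lambda_k\ge\sqrt{kn}$, we get
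$$
\|f_k\|_2^2\le\|f_k\|_\infty\le\binom{n+k}k\le\Big(1+\frac nk\Big)^k\Big(1+\frac kn\Big)^n\le e^{2\lambda_k}.
$$
Write $T_tf=1+g$ with $g=\rho mX+h$, and put $S=\rho^{-2}\|h\|_2^2$. Since $\lambda_k\ge k$, both $\|\rho mX\|_\infty$ and $\|h\|_\infty$ are at most $\frac14$ for large $t$. Taylor's formula gives
$$
\ln\|T_tf\|_q\le\frac{q-1}2\Big(\int g^2+\Big|\int g^3\Big|+C\int g^4\Big).
$$
Since $\int X^3=0$ and $\int X^4\le3$, both $|\int g^3|$ and $\int g^4$ are at most $C(\rho^4m^4+\|h\|_2^2)$. Thus, with an absolute constant $C_1$,
\begin{equation}\label{up}
\ln\|T_tf\|_q\le\frac\varepsilon2\big(m^2+C_1S+C_1\rho^2m^4\big).
\end{equation}

We prove two lower bounds for $\|f\|_p$. For $k\ge2$ we have
$$
a_k(p)\ge\varepsilon\binom{n+k}k^{-1}\ge\varepsilon e^{-2\lambda_k},\qquad \rho^{-2}e^{-2t\lambda_k}\le e^{-t\lambda_k/2}.
$$
For large $t$ it follows that $4C_1S\le1$ and, by \eqref{hls}, that $\|f\|_p^2\ge1+\varepsilon(m^2+4C_1S)$. Using $\ln(1+x)\ge x-x^2/2$ and $\varepsilon\le\frac12$, we get
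\begin{equation}\label{low1}
\ln\|f\|_p\ge\frac\varepsilon2\big(m^2+2C_1S-\varepsilon m^4\big).
\end{equation}

For the second bound we pair $f$ with $\psi=1+\varepsilon mX$. Note that $|\varepsilon mX|\le\varepsilon(n+1)\le1$ and $p'=1+1/\varepsilon\ge2$. Comparing second derivatives shows that
$$
\frac{(1+x)^{p'}+(1-x)^{p'}}2\le1+p\big(\cosh(x/\varepsilon)-1\big)\qquad(|x|\le1).
$$
With $M=\int\cosh(mX)$ this gives $\int\psi^{p'}\le1+p(M-1)\le M^p$, that is, $\|\psi\|_{p'}\le M^\varepsilon$. Put $z=m^2/2\le\frac{n+1}2$. By \eqref{mom},
$$
M\le e^z\Big(1-\frac2{n+3}\big(1-e^{-z}(1+z)\big)\Big).
$$
Since $1-e^{-z}(1+z)\ge c\min\{z^2,1\}$, we get $\ln M\le\frac{m^2}2-c_1n^{-3}m^4$ with an absolute $c_1>0$. Now H\"older's inequality and $\int f\psi=1+\varepsilon m^2$ yield
\begin{equation}\label{low2}
\ln\|f\|_p\ge\ln(1+\varepsilon m^2)-\varepsilon\ln M\ge\frac\varepsilon2\big(m^2+2c_1n^{-3}m^4-\varepsilon m^4\big).
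\end{equation}
For large $t$ we have $c_1n^{-3}\ge(C_1+1)e^{-2t\sqrt n}$ for all $n$. The average of the bounds \eqref{low1} and \eqref{low2} then dominates the right side of \eqref{up}. This proves (b).

\subsection{The exact threshold for $p=2$}
Since $\|T_{2s}\|_{q'\to q}=\|T_s\|_{2\to q}^2=\|T_s\|_{q'\to2}^2$ for all $s$, it suffices to consider the pair $(2,q)$. For $k\ge0$ let
$$
\ell_k=\ln\frac{k+n/q'}{k+n/q}=2\artanh\frac{n(1-2/q)}{n+2k},\qquad
d_k=\lambda_{k+1}-\lambda_k,\qquad \phi_k=\frac{\ell_k}{d_k}.
$$
Then $2t=\phi_0$ and
$$
e^{-2t\lambda_k}a_k(q)=\exp\sum_{j<k}d_j(\phi_j-\phi_0).
$$
By \eqref{hls}, $t_n=\gamma_n$ if $\phi_k\le\phi_0$ for all $k$. Conversely, for $f=(1-\varepsilon x_1)^{-n/q'}$ the equality case of \eqref{hls} gives
$$
\|T_tf\|_2^2-\|f\|_{q'}^2=\sum_k\big(e^{-2t\lambda_k}-a_k(q)^{-1}\big)\|f_k\|_2^2 .
$$
All Taylor coefficients of $f$ in $\varepsilon x_1$ are positive. So, as $\varepsilon\to0$, $\|f_k\|_2$ has exact order $\varepsilon^k$, and the terms after the $k$th sum to $O(\varepsilon^{2k+2})$. Hence
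\begin{equation}\label{first}
t_n>\gamma_n\quad\text{if the first nonzero difference $\phi_j-\phi_0$ is positive.}
\end{equation}

For $0<a<1$ the quotient $\artanh(ax)/\artanh x$ is strictly decreasing on $(0,1)$, because the quotient of the derivatives is. So for $k\ge1$, $\ell_k/\ell_0$ decreases strictly from $\frac n{n+2k}$ to $0$ as $q$ runs through $(2,\infty)$. For $n\ge4$ we have $d_1/d_0=\mu-1<\frac n{n+2}$. Thus $\phi_1=\phi_0$ has a unique solution, which is $q_n^*$, and $\phi_1\le\phi_0$ if and only if $q\ge q_n^*$. By \eqref{first}, $t_n>\gamma_n$ for $q<q_n^*$. Also $q_n^*>6$, since $5^{\mu-1}<2.55<\frac{5n+6}{n+6}$ for $n\ge4$. Part (c) now follows from the next lemma.

\begin{lemma}
If $4\le n\le27$ and $q\ge q_n^*$, then $\phi_k\le\phi_0$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Since $(\lambda_k+\lambda_{k+1})^2\le2(\lambda_k^2+\lambda_{k+1}^2)$,
\begin{equation}\label{dk}
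d_k=\frac{2k+n}{\lambda_k+\lambda_{k+1}}\ge\frac{2k+n}{\sqrt{4k(k+n)+2n}} .
\end{equation}

Let $4\le n\le9$. By convexity of $\artanh$, $\ell_k\le\frac{n+2}{n+2k}\ell_1$. So $\phi_k\le\phi_1\le\phi_0$ provided that $(n+2k)d_k\ge(n+2)d_1$. With $y=n+2k$, \eqref{dk} gives $yd_k\ge y^2/\sqrt{y^2-n(n-2)}$, and the right side increases for $y\ge n+4$. It remains to check the case $y=n+4$, where the rounded values are
$$
\begin{array}{c|cccccc}
n&4&5&6&7&8&9\\ \hline
(n+4)^2/\sqrt{10n+16}&8.55&9.97&11.47&13.05&14.70&16.41\\
(n+2)d_1&6.97&8.60&10.34&12.19&14.14&16.19
\end{array}
$$

Let $10\le n\le27$, and write $1+n/k=e^{2z}$. Then $\ell_k\le2z$. By \eqref{dk} and $\max_{z>0}z/\cosh z=0.6627\ldots$,
$$
\phi_k\le\sqrt{1+\frac1{2k}}\;\frac{2z}{\cosh z}\le\frac43\sqrt{1+\frac1{2k}} .
$$
So $\phi_2\le1.491$, and $\phi_k\le1.441$ for $k\ge3$. We also have $\phi_2\le\ln(1+n/2)/d_2$. For $n=22,\dots,27$ this bound is, after rounding,
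$$
1.45918,\quad1.45823,\quad1.45678,\quad1.45491,\quad1.45268,\quad1.45014 .
$$
Thus $\phi_k\le B$ for all $k\ge2$, where $B=1.491$ for $10\le n\le21$, $B=1.46$ for $22\le n\le25$, $B=1.453$ for $n=26$, and $B=1.4502$ for $n=27$.

It suffices to show $q_n^*>1+e^{B\sqrt n}$, for then $q\ge q_n^*$ implies $\phi_0>B$. At $q=1+e^{B\sqrt n}$ we have $\phi_0=B$ and
$$
d_1(\phi_1-\phi_0)\ge\Xi(n,B):=\ln(n+1)-B\big(\sqrt{2n+2}-\sqrt n\big)-(n+1)e^{-B\sqrt n}.
$$
So we need $\Xi(n,B)>0$. For our values of $B$, $\Xi$ is concave in $n\in[10,27]$. Indeed, the last term is concave when $B\sqrt n\ge3$, and the second derivative of the rest is at most
$$
-\frac1{(n+1)^2}\Big(1-\frac{B(\sqrt2-1)}4\sqrt{n+1}\Big)<0 .
$$
It is therefore enough to evaluate $\Xi$ at the endpoints of the four ranges:
\begin{align*}
\Xi(10,1.491)&>0.02,&\Xi(21,1.491)&>0.009,&\Xi(22,1.46)&>0.05,\\
\Xi(25,1.46)&>0.01,&\Xi(26,1.453)&>0.01,&\Xi(27,1.4502)&>0.0004 .
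\end{align*}
This completes the proof of the lemma and of Theorem~\ref{exact}.
\end{proof}

\begin{remark}\label{rem2}
For $n=28$ and $q=2071$ one finds, to five decimals,
$$
\phi_1=1.44278,\qquad\phi_0=1.44294,\qquad\phi_2=1.44349 .
$$
Hence $q_{28}^*<2071$. Since $\phi_2/\phi_0$ decreases in $q$, we have $\phi_2>\phi_0=\phi_1$ at $q=q_{28}^*$. By \eqref{first}, $t_{28}(2,q_{28}^*)>\gamma_{28}(2,q_{28}^*)$.
\end{remark}

\end{document}
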